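\documentclass[aps,prd,onecolumn,groupedaddress]{revtex4-1}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath}
\newcommand{\tD}{\mathsf{D}}
\newcommand{\tB}{\mathsf{B}}
\newcommand{\tF}{\mathsf{F}}
\begin{document}
\title{The complete set of predictive texture zeros in Hermitian quark mass matrices and their exact sum rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hermitian quark mass matrices whose texture zeros leave at most nine parameters are classified analytically, together with all Hermitian or complex symmetric pairs having five or more zeros. No hierarchy of matrix elements and no choice of phases or signs is assumed. The proof holds throughout a region extending more than four standard deviations around the current data. Six zeros are impossible, five zeros can occur in only two patterns, and each of the ten remaining predictive four zero textures is equivalent to one of eight exact sum rules. Necessary and sufficient conditions are also obtained for both Hermitian five zero patterns. With the 2024 quark masses at $M_Z$, these are missed by $4.9\sigma$ and $3.3\sigma$. The only five zero texture that agrees with the data within $3\sigma$ is a complex symmetric one, for which a solution is exhibited. Two predictive Hermitian textures agree within $2\sigma$.
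\end{abstract}
\maketitle

\section{Introduction}
In the Standard Model (SM), the six quark masses and the four parameters of the CKM matrix $V$ all come from the mass term
\begin{equation}
-{\cal L}=\bar U_L M_u U_R+\bar D_L M_d D_R+h.c.,
\end{equation}
whose two matrices are left arbitrary by the gauge symmetry. Relations between masses and mixing can arise if both matrices are Hermitian, or both symmetric, and some of their elements vanish \cite{WF}. Suppose that the pair has $n_{\rm d}$ diagonal zeros and $n_{\rm o}$ zeros above the diagonal. It is then called a texture with $n_{\rm d}+n_{\rm o}$ zeros. Two phases can be removed from a Hermitian pair, which leaves $16-n_{\rm d}-2n_{\rm o}$ parameters for ten observables. We call a Hermitian texture \emph{predictive} if this number is at most nine, i.e.
\begin{equation}\label{pred}
n_{\rm d}+2n_{\rm o}\ge 7 .
\end{equation}

The quark masses are now known at the percent level. Antusch, Hinze and Saad \cite{AHS} give the following Yukawa couplings and mixing parameters at $M_Z$, based on the 2024 Particle Data Group (PDG) masses and the 2023 UTfit analysis:
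\begin{equation}\label{data}
\begin{aligned}
y_u&=7.04(15)\times10^{-6}, & y_c&=3.56(6)\times10^{-3}, & y_t&=0.967(4),\\
y_d&=1.54(2)\times10^{-5}, & y_s&=3.06(4)\times10^{-4}, & y_b&=1.630(9)\times10^{-2},\\
s_{12}&=0.2251(8), & s_{23}&=0.04193(41), & s_{13}&=0.00370(8),\qquad \delta=1.139(23).
\end{aligned}
\end{equation}
Corrections of relative order $m_s/m_b$ or $m_d/m_s$ are comparable to or larger than these errors, so leading order relations no longer suffice to test a texture.

Five Hermitian patterns with five zeros were proposed by Ramond, Roberts and Ross \cite{RRR} and reexamined in \cite{KMW,PGB}. Chiu, Kuo and Wu \cite{CKW} classified four zero textures at leading order, assuming hierarchical matrix elements, and a further survey was made by Zhou \cite{Zhou}. Verma \cite{Verma} selected eight predictive textures, labelled I to VIII, and found I, II, IV, VII and VIII to be viable. For complex symmetric matrices, the numerical survey of Ludl and Grimus \cite{LG} left six five zero textures. Matrices with no symmetry pose a different problem, for which see \cite{LG,AFHM}.

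The status of five Hermitian zeros has remained disputed. Some numerical studies find them marginal or excluded \cite{scans}. Giraldo \cite{Giraldo} found solutions for a pattern absent from \cite{RRR}, and five zero textures continue to be used in model building \cite{GRS}. A scan that finds no solution does not prove that none exists, and a solution found for one set of masses says little about another.

The present work replaces the scans by inequalities and the expansions by identities. We prove that a short list of textures is complete, and give an exact necessary and sufficient condition for every Hermitian member of the list. Our starting point, that a matrix with three zeros fixes the flavor basis up to phases, was used numerically in \cite{Giraldo}. Testing a zero by a triangle inequality is familiar from neutrino textures, and the eigenvector formulas for tridiagonal matrices are classical. All numbers below are direct evaluations of the displayed formulas; no fit or scan is involved.

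\section{Standard Parametrization}
We write $M_q=U_q\,{\rm diag}(\lambda_\alpha)\,U_q^\dagger$ with $\lambda_\alpha=\pm m_\alpha$ in the Hermitian case, and $M_q=U_q\,{\rm diag}(m_\alpha)\,U_q^T$ in the symmetric case. In both cases
\begin{equation}\label{UV}
U_d=U_uV .
\end{equation}
The scale and overall sign of each matrix are irrelevant, so we take $\lambda_t,\lambda_b>0$ and quote numbers in units $m_t=m_b=1$. In the standard parametrization of $V$, the central values (\ref{data}) give
\begin{equation}
\left(|V_{ij}|^2\right)=\begin{pmatrix}
0.9493170&0.0506693&1.369\times10^{-5}\\
0.0506094&0.9476325&1.758101\times10^{-3}\\
7.36028\times10^{-5}&1.698188\times10^{-3}&0.9982282
\end{pmatrix}.
\end{equation}
The classification uses only the much weaker information
\begin{equation}\label{window}
\begin{aligned}
6.5\times10^{-6}&\le m_u/m_t\le8.1\times10^{-6}, &\qquad 0.22&\le|V_{us}|,|V_{cd}|\le0.23,\\
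0.0034&\le m_c/m_t\le0.0040, & 0.039&\le|V_{cb}|,|V_{ts}|\le0.044,\\
0.045&\le m_d/m_s\le0.056, & 0.0033&\le|V_{ub}|\le0.0041,\\
0.0175&\le m_s/m_b\le0.0200, & 0.0080&\le|V_{td}|\le0.0094 .
\end{aligned}
\end{equation}
Each interval extends more than $4\sigma$ to either side of the central value. Unitarity then implies $0.97\le|V_{ud}|,|V_{cs}|\le0.976$ and $|V_{tb}|\ge0.999$.

\section{Quark Mass Matrices with Hierarchical Spectra}
Let $M$ be one of the two mass matrices and $N$ the other. An index $k$ is called \emph{isolated} in $M$ if the off-diagonal elements of row $k$ vanish. It then labels a mass eigenstate, and by Eq.~(\ref{UV}) row $k$ of $U_N$ has the moduli of a row or column of $V$.

\subsection{Matrices with three zeros}
A nonsingular matrix with four or more zeros can contain only one diagonal element and the complementary off-diagonal pair, and it has two equal masses. Hence each mass matrix has at most three zeros.

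Suppose that $M$ has exactly three. If all are diagonal, $M$ is traceless, after being rephased to real form in the symmetric case. This gives $m_3=m_1+m_2$, which is excluded. A vanishing row or a vanishing principal $2\times2$ block makes $M$ singular. Up to permutations there remain
\begin{equation}\label{types}
\tD=\begin{pmatrix}\times&0&0\\0&\times&0\\0&0&\times\end{pmatrix},\qquad
\tB=\begin{pmatrix}0&\times&0\\\times&\times&0\\0&0&\times\end{pmatrix},\qquad
\tF=\begin{pmatrix}0&A&0\\A&0&B\\0&B&C\end{pmatrix}.
\end{equation}
Each can be rephased to real form, whether it is Hermitian or symmetric. Therefore $|(U_M)_{a\alpha}|=|O_{a\alpha}|$, where the orthogonal matrix $O$ depends only on the masses.

For $\tD$ we order the rows so that $O=1$. Type $\tB$ has three variants $\tB_{ij}$, according to the generations $i<j$ that occupy the block. We order the rows so that $M_{ii}=0$ and $O$ is a rotation in the $ij$ plane with
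\begin{equation}\label{theta}
\tan\theta=\sqrt{m_i/m_j}.
\end{equation}
For the Fritzsch type $\tF$ we take $A,B,C>0$. The trace is positive, while the determinant $-A^2C$ and the second invariant $-A^2-B^2$ are negative. This forces $\lambda=(m_1,-m_2,m_3)$, and
\begin{gather}
C=m_1-m_2+m_3,\qquad A^2=\frac{m_1m_2m_3}{C},\qquad B^2=\frac{(m_2-m_1)(m_3-m_2)(m_3+m_1)}{C},\nonumber\\
O_{2\alpha}=\sqrt{\frac{\lambda_\alpha(\lambda_\alpha-C)}{\prod_{\beta\ne\alpha}(\lambda_\alpha-\lambda_\beta)}},\qquad
O_{1\alpha}=\frac{A\,O_{2\alpha}}{\lambda_\alpha},\qquad
O_{3\alpha}=\frac{B\,O_{2\alpha}}{\lambda_\alpha-C}.\label{OF}
\end{gather}

\subsection{Conditions for a zero}
Let $m_1<m_2<m_3$ now be the masses of $N$, and put $x_{a\alpha}=|(U_N)_{a\alpha}|$. The element $N_{ab}$ is a sum of three terms with moduli $m_\alpha p_\alpha$, where $p_\alpha=x_{a\alpha}x_{b\alpha}$. It can vanish only if no term exceeds the sum of the other two. For a diagonal element this gives
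\begin{equation}\label{diag}
N_{aa}=0\quad\Rightarrow\quad|m_3x_{a3}^2-m_2x_{a2}^2|\le m_1 .
\end{equation}
For $a\ne b$, orthogonality of the rows gives $p_1\le p_2+p_3$, and therefore
\begin{equation}\label{off}
N_{ab}=0\quad\Rightarrow\quad\frac{m_2-m_1}{m_3+m_1}\,p_2\le p_3\le\frac{m_2+m_1}{m_3-m_1}\,p_2 .
\end{equation}
In the region (\ref{window}), the ratio $r_{ab}=p_3/p_2$ must thus lie in $[0.016,0.022]$ for a zero of $M_d$, and in $[0.0033,0.0041]$ for a zero of $M_u$. These conditions hold for Hermitian and symmetric matrices alike.

\subsection{Matrices with two zeros}
Let $k$ be isolated in $M$. Let $N$ be Hermitian, with eigenvalues $\lambda_\alpha$ and with exactly one diagonal and one off-diagonal zero. Call the latter $N_{pr}=0$, so that the indices form a chain with ends $p,r$ and middle $q$. The weights $w_\alpha=x_{k\alpha}^2$ are squared CKM moduli. There are four possible arrangements.

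(a) The diagonal zero is $N_{kk}$. Then
\begin{equation}\label{ra}
\bar\lambda\equiv\sum_\alpha w_\alpha\lambda_\alpha=0 .
\end{equation}

(b) The index $k$ is the middle and the zero is at an end. Since $(N^{-1})_{qq}=N_{pp}N_{rr}/\det N$,
\begin{equation}\label{rb}
\sum_\alpha w_\alpha/\lambda_\alpha=0 .
\end{equation}

(c) We have $k=r$ and $N_{pp}=0$. The vector with components $(U_N)_{p\alpha}(U_N)_{r\alpha}^*$ is nonzero and orthogonal to $(1,1,1)$ and $(\lambda_1,\lambda_2,\lambda_3)$. Its components are therefore proportional to $\lambda_\beta-\lambda_\gamma$, with $\alpha\beta\gamma$ cyclic. Hence $x_{p\alpha}^2\propto(\lambda_\beta-\lambda_\gamma)^2/w_\alpha$, and
\begin{equation}\label{rc}
\sum_\alpha\lambda_\alpha(\lambda_\beta-\lambda_\gamma)^2/w_\alpha=0 .
\end{equation}

(d) We have $k=r$ and $N_{qq}=0$. Row $r$ of the eigenvalue equation reads $N_{rq}(U_N)_{q\alpha}=(\lambda_\alpha-\bar\lambda)(U_N)_{r\alpha}$, so
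\begin{equation}\label{rd}
\sum_\alpha w_\alpha\lambda_\alpha(\lambda_\alpha-\bar\lambda)^2=0 .
\end{equation}

Each relation is also sufficient. Start from the basis in which $M$ is diagonal. A common $U(2)$ rotation of the two indices other than $k$ keeps $k$ isolated, and it can remove any one off-diagonal element of $N$. In that basis the relation states that the required diagonal element vanishes.

\section{Predictive structures}
The possible textures are listed in Table~\ref{tab:cases}. For all masses and mixings in the region (\ref{window}), and up to a common permutation of the indices, we prove the following statements.
\begin{enumerate}
\item[(i)] A Hermitian or symmetric pair has at most five zeros. If it has five, it belongs to Case-9 or Case-10.
\item[(ii)] Every other predictive Hermitian pair belongs to one of Cases 1 to 8.
\item[(iii)] A Hermitian pair of a given case exists if and only if the corresponding condition in Table~\ref{tab:cases} holds for some choice of the eigenvalue signs.
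\end{enumerate}

\begin{table}[h]
\begin{ruledtabular}
\begin{tabular}{cllccc}
Case & Zeros of $M_u$ & Zeros of $M_d$ & Isolated quark & Exact condition & Label in \cite{Verma}\\
\hline
1a & 12, 13, 23 & 11 & $u,c,t$ & (\ref{R1}) & \\
1b & 12, 13 & 11, 23 & $u$ & (\ref{R1}) & II\\
1c & 12, 13 & 11, 13 & $u$ & (\ref{R1}) & \\
2 & 12, 23 & 11, 13 & $c$ & (\ref{R2}) & \\
3 & 11, 12 & 13, 23 & $b$ & (\ref{R3}) & \\
4 & 13, 23 & 11, 13 & $t$ & (\ref{R4}) & VII\\
5 & 13 & 11, 13, 23 & $b$ & (\ref{R5}) & VIII\\
6 & 12 & 11, 12, 23 & $s$ & (\ref{R6}) & \\
7 & 12 & 12, 13, 22 & $d$ & (\ref{R7}) & \\
8 & 12 & 11, 13, 23 & $b$ & (\ref{R8}) & \\
\hline
9 & 11, 12 & 11, 13, 23 & $b$ & (\ref{R3}) and (\ref{R8}) & IV\\
10 & 11, 12 & 11, 13, 22 & none & (\ref{R10}) & \\
\end{tabular}
\end{ruledtabular}
\caption{The predictive textures that are not excluded by the inequalities of this section.}\label{tab:cases}
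\end{table}

Five or more zeros require one matrix with three. With fewer than five, Eq.~(\ref{pred}) allows only $(n_{\rm d},n_{\rm o})=(1,3)$ or $(0,4)$, shared between the matrices as $3+1$ or $2+2$. It is therefore enough to treat three zeros in $M_u$, three zeros in $M_d$, and two zeros in each.

\subsection{Three zeros in $M_u$}
Equations (\ref{window}), (\ref{theta}) and (\ref{OF}) give, for all five types,
\[
|O_{1c}|,|O_{2u}|\le0.049,\qquad|O_{2t}|,|O_{3c}|\le0.0633,\qquad|O_{3u}|\le0.0029 .
\]
Moreover, $|O_{2t}|\ge0.058$ for $\tB_{23}$ and $\tF$, and it vanishes otherwise. The element $|O_{1t}|$ is at most $0.002847$ for $\tB_{13}$ and at most $2\times10^{-5}$ otherwise. The diagonal elements follow from normalization.

By Eq.~(\ref{UV}), $x_{aj}$ is the modulus of a sum of three terms of sizes $|O_{ai}||V_{ij}|$. It is at most their sum, and at least the largest minus the other two. This yields the upper half of Table~\ref{tab:bounds}, for arbitrary phases. For example, the first line uses
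\[
x_{1b}\ge0.9987\times0.0033-0.049\times0.044-2\times10^{-5}>0.0011 .
\]

\begin{table}[h]
\begin{ruledtabular}
\begin{tabular}{cclcc}
$M$ & Row $a$ & Type of $M$ & $x_{a2}$ & $x_{a3}$\\
\hline
$M_u$ & 1 & all but $\tB_{13}$ & $[0.17,0.28]$ & $[0.0011,0.007]$\\
 & 1 & $\tB_{13}$ & $[0.21,0.24]$ & $[0.00045,0.007]$\\
 & 2 & all & $\ge0.95$ & $[0.013,0.108]$\\
 & 3 & all but $\tB_{13}$ & $\le0.107$ & $\ge0.99$\\
 & 3 & $\tB_{13}$ & $\le0.045$ & $\ge0.99$\\
\hline
$M_d$ & 1 & $\tD,\tB_{23}$ & $[0.22,0.23]$ & $[0.008,0.0094]$\\
 & 1 & $\tB_{13}$ & $\le0.232$ & $\ge0.018$\\
 & 2 & $\tD,\tB_{12},\tB_{13}$ & $\ge0.89$ & $[0.035,0.045]$\\
 & 2 & $\tB_{23},\tF$ & $\le1$ & $\ge0.08$\\
 & 3 & all & $\le0.2$ & $\ge0.98$\\
\end{tabular}
\end{ruledtabular}
\caption{Bounds on $x_{a\alpha}=|(U_N)_{a\alpha}|$ when $M$ has three zeros.}\label{tab:bounds}
\end{table}

Condition (\ref{diag}) evidently fails for $a=3$. It also fails for $a=2$, because
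\[
m_sx_{2s}^2-m_d\ge0.0148>0.0117\ge m_bx_{2b}^2 .
\]
The table further gives
\begin{equation}
r_{12}<0.005,\qquad r_{13}>0.036,\qquad r_{23}>0.12,
\end{equation}
all outside $[0.016,0.022]$. Hence $(M_d)_{11}$ is the only element of $M_d$ that can vanish. This excludes every five or six zero texture with three zeros in $M_u$, including I, V and VI of \cite{Verma}. The only predictive possibility is a diagonal $M_u$. This is Case-1a, and its condition is Eq.~(\ref{ra}) with $k=u$.

\subsection{Three zeros in $M_d$}
Here $|O_{1s}|,|O_{2d}|\le0.231$ and $|O_{3b}|\ge0.99$ for all types, and $|O_{2b}|\ge0.127$ for $\tB_{23}$ and $\tF$. For $\tB_{13}$ we have $0.028\le|O_{1b}|\le0.034$, whereas
\begin{equation}\label{small}
|O_{1b}|\le0.0007\qquad\text{for }\tB_{12}\text{ and }\tF .
\end{equation}
The lower half of Table~\ref{tab:bounds} follows as before from $U_u=U_dV^\dagger$. We also use the Cauchy--Schwarz inequality with $|V_{td}|^2+|V_{ts}|^2\le0.045^2$.

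The element $(M_u)_{33}$ cannot vanish, and neither can $(M_u)_{23}$, since $r_{23}>0.17$. Condition (\ref{diag}) fails for $(M_u)_{22}$, because
\begin{align*}
m_cx_{2c}^2&>0.0026>0.0021>m_tx_{2t}^2+m_u &&(\tD,\tB_{12},\tB_{13}),\\
m_tx_{2t}^2&\ge0.0064>m_c+m_u &&(\tB_{23},\tF).
\end{align*}
Only the first row remains.

For $\tD$, $\tB_{13}$ and $\tB_{23}$ we have $r_{13}>0.16$, so $(M_u)_{13}\ne0$. For these types $(M_u)_{11}\neq0$ as well, because
\begin{align*}
m_cx_{1c}^2&>1.6\times10^{-4}>10^{-4}>m_tx_{1t}^2+m_u &&(\tD,\tB_{23}),\\
m_tx_{1t}^2&>3.2\times10^{-4}>2.3\times10^{-4}>m_cx_{1c}^2+m_u &&(\tB_{13}).
\end{align*}
For $\tD$ we also have $r_{12}<0.0022$. Thus $\tD$ admits no zero in $M_u$, while $\tB_{13}$ and $\tB_{23}$ admit only $(M_u)_{12}=0$. These are Cases 6 and 7.

For $\tB_{12}$ and $\tF$ we show that $(M_u)_{13}=0$ cannot be accompanied by a second zero. If $(M_u)_{12}=0$ too, the index 1 is isolated in $M_u$. Then $|O_{1b}|$ equals some $|V_{ib}|\ge0.0033$, contrary to Eq.~(\ref{small}). Suppose instead that $(M_u)_{11}=0$. Equation (\ref{off}) gives $x_{1t}\le8.4\times10^{-4}x_{1c}$, and Eq.~(\ref{diag}) then gives $x_{1c}\le0.049$. It follows that $x_{1t}<5\times10^{-5}$ and $x_{1u}>0.998$, so
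\begin{equation}
|O_{1b}|\ge x_{1u}|V_{ub}|-x_{1c}|V_{cb}|-x_{1t}>0.001,
\end{equation}
again contrary to Eq.~(\ref{small}).

The only possible pair of zeros is therefore $(M_u)_{11}=(M_u)_{12}=0$, with $M_d$ of type $\tB_{12}$ or $\tF$, and a third zero is impossible. This proves statement (i). A single zero in $M_u$ satisfies Eq.~(\ref{pred}) only if it is off-diagonal and $M_d$ is not of type $\tF$. For $\tB_{12}$ this gives Cases 5 and 8.

\subsection{Two zeros in each matrix: Cases 1 to 4}
If all four zeros are off-diagonal, both matrices have an isolated index. Some $|V_{ij}|$ then equals 0 or 1, which is excluded. Otherwise one of Eqs.~(\ref{ra})--(\ref{rd}) must hold for one of the six quarks $k$.

Each of these 24 relations is a sum of three real terms. In twenty of them, one term exceeds the other two together throughout the region (\ref{window}), whatever the signs. Table~\ref{tab:dom} gives that term and a lower bound on its ratio to the sum of the other two moduli. The entries follow by inserting the endpoints of (\ref{window}) term by term. For instance, relation (c) with $k=s$ gives
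\[
\frac{(m_c-m_u)^2}{|V_{ts}|^2}>5.9\times10^{-3},\qquad
\frac{m_c(1+m_u)^2}{|V_{cs}|^2}+\frac{m_u(1+m_c)^2}{|V_{us}|^2}<4.5\times10^{-3}.
\]
Column (d) uses $|\bar\lambda|\le0.0022,\ 0.022,\ 0.00031,\ 0.0058$ for $k=u,c,d,s$, and $0\le1-\bar\lambda\le0.0021,\ 0.00197$ for $k=t,b$.

\begin{table}[h]
\begin{ruledtabular}
\begin{tabular}{ccccc}
$k$ & (a) & (b) & (c) & (d)\\
\hline
$u$ & Case-1 & $d$; 200 & $b$; 30 & $b$; 15\\
$c$ & $s$; 8 & Case-2 & $b$; 3 & $b$; 40\\
$t$ & $b$; $10^4$ & $b$; 4 & Case-4 & $s$; 5\\
$d$ & $c$; 1.7 & $u$; 7000 & $t$; 1.5 & $t$; $10^4$\\
$s$ & $c$; 1.6 & $u$; 20 & $t$; 1.3 & $t$; $10^3$\\
$b$ & $t$; $10^5$ & Case-3 & $c$; 2 & $c$; 1.3\\
\end{tabular}
\end{ruledtabular}
\caption{The dominant term in Eqs.~(\ref{ra})--(\ref{rd}), and a lower bound on its ratio to the other two.}\label{tab:dom}
\end{table}

Texture III of \cite{Verma} is the excluded entry (a) with $k=d$. In the surviving entry (a), the isolated index may be the middle or an end of the chain, which gives Cases 1b and 1c. This completes the proof of statement (ii).

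In Cases 1, 2 and 4 the $b$ term is the smallest, so $\lambda_d\lambda_s<0$. In Case-3 the $u$ term is the largest, so $\lambda_u<0<\lambda_c$. The necessary and sufficient conditions for Cases 1 to 4 are, in that order,
\begin{align}
m_s|V_{us}|^2&=m_d|V_{ud}|^2\pm m_b|V_{ub}|^2,\label{R1}\\
\frac{|V_{cd}|^2}{m_d}&=\frac{|V_{cs}|^2}{m_s}\pm\frac{|V_{cb}|^2}{m_b},\label{R2}\\
\frac{|V_{ub}|^2}{m_u}&=\frac{|V_{cb}|^2}{m_c}+\frac{|V_{tb}|^2}{m_t},\label{R3}\\
\frac{m_d(m_b\mp m_s)^2}{|V_{td}|^2}&=\frac{m_s(m_b\pm m_d)^2}{|V_{ts}|^2}\pm\frac{m_b(m_s+m_d)^2}{|V_{tb}|^2}.\label{R4}
\end{align}
The upper signs are closer to the data. Equation (\ref{R1}) is elementary, and leading order forms of all four relations appear in \cite{CKW}.

\subsection{Cases 5 to 8}
In the mass basis of the down quarks, $M_u$ has the elements
\begin{equation}
H_{jl}=\sum_{i=u,c,t}\lambda_iV_{ij}^*V_{il}.
\end{equation}
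The bases in which $M_d$ has the type $\tB_{ij}$ consist, up to rephasing, of the isolated state $|k\rangle$ and
\[
|e\rangle=\cos\theta\,|i\rangle+e^{i\phi}\sin\theta\,|j\rangle,\qquad
|e'\rangle=-\sin\theta\,|i\rangle+e^{i\phi}\cos\theta\,|j\rangle .
\]
Here $\theta$ is given by Eq.~(\ref{theta}) and $\phi$ is arbitrary. With $z=e^{i\phi}H_{ij}$ one finds
\begin{align*}
\langle k|H|e\rangle&=\cos\theta\,H_{ki}+e^{i\phi}\sin\theta\,H_{kj},\\
\langle e'|H|e\rangle&=\tfrac12\sin2\theta\,(H_{jj}-H_{ii})+\cos2\theta\,{\rm Re}\,z-i\,{\rm Im}\,z .
\end{align*}
The first element vanishes for some $\phi$ if and only if $|H_{ki}|=\tan\theta\,|H_{kj}|$. The second does so if and only if $2|H_{ij}|=\tan2\theta\,|H_{jj}-H_{ii}|$. Cases 5 to 8 are therefore equivalent, in that order, to
\begin{align}
|H_{db}/H_{sb}|&=\sqrt{m_d/m_s},\label{R5}\\
|H_{ds}/H_{sb}|&=\sqrt{m_d/m_b},\label{R6}\\
|H_{ds}/H_{db}|&=\sqrt{m_s/m_b},\label{R7}\\
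\frac{|H_{ds}|}{|H_{ss}-H_{dd}|}&=\frac{\sqrt{m_dm_s}}{m_s-m_d}.\label{R8}
\end{align}
For $\lambda_u<0<\lambda_c$, the central values are
\begin{equation}
|H_{ds}|=1.1408\times10^{-3},\quad|H_{db}|=8.540\times10^{-3},\quad|H_{sb}|=0.041022,\quad H_{ss}-H_{dd}=4.9335\times10^{-3}.
\end{equation}
Reversing the sign of $\lambda_u$ changes them by at most $0.3\%$. For $\lambda_c<0$, Eq.~(\ref{R5}) is practically unchanged, while the other three relations fail by more than $20\%$.

\subsection{Case-9}
This five zero texture is the fifth pattern of \cite{RRR}, which was singled out in \cite{KMW}:
\begin{equation}
M_u=\begin{pmatrix}0&0&\times\\0&\times&\times\\\times&\times&\times\end{pmatrix},\qquad
M_d=\begin{pmatrix}0&\times&0\\\times&\times&0\\0&0&\times\end{pmatrix}.
\end{equation}
It has the zeros of both Case-3 and Case-8. Its Hermitian form therefore requires Eqs.~(\ref{R3}) and (\ref{R8}), with $\lambda_u<0<\lambda_c$. Conversely, Eq.~(\ref{R8}) provides a basis of the form of Case-8. In that basis Eq.~(\ref{R3}) says $(M_u)_{11}(M_u)_{22}=0$, and we have shown that $(M_u)_{22}\ne0$. The two relations are thus sufficient.

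In the symmetric form, $(M_u^{-1})_{33}$ still vanishes. It is a sum of three terms with moduli $|V_{ib}|^2/m_i$. Hence, for Hermitian and symmetric matrices alike,
\begin{equation}\label{bound}
|V_{ub}|\le\sqrt{\frac{m_u}{m_c}|V_{cb}|^2+\frac{m_u}{m_t}|V_{tb}|^2}=(3.28\pm0.04)\times10^{-3},
\end{equation}
to be compared with $(3.70\pm0.08)\times10^{-3}$. The Hermitian form saturates the bound, so the additional phase of the symmetric form cannot reduce the discrepancy.

\subsection{Case-10}
The Hermitian form is the texture of \cite{Giraldo}. After rephasing,
\begin{equation}
M_u=\begin{pmatrix}0&0&f\\0&g&h\\f^*&h^*&l\end{pmatrix},\qquad
M_d=\begin{pmatrix}0&A&0\\A&0&B\\0&B&C\end{pmatrix},
\end{equation}
with $A,B,C$ given by Eq.~(\ref{OF}). We found above that the top term dominates $(M_u)_{22}$, so $g>0$. Since $\det M_u=-g|f|^2$, it follows that $\lambda_u\lambda_c<0$. Put $P=m_um_cm_t$. The trace, the determinant and the value of the characteristic polynomial at $g$ give
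\begin{equation}\label{moduli}
l=\lambda_u+\lambda_c+\lambda_t-g,\qquad|f|^2=\frac Pg,\qquad|h|^2=\frac{(g-\lambda_u)(g-\lambda_c)(\lambda_t-g)}{g}.
\end{equation}
Conversely, these three equations ensure the correct spectrum.

To eliminate $g$ and the two phases, we introduce $G=1-CM_d^{-1}$, whose eigenvalues are $\gamma_j=1-C/\lambda_j$. Direct inversion gives
\begin{equation}
G=\begin{pmatrix}\cdot&-C/A&B/A\\-C/A&1&0\\B/A&0&0\end{pmatrix},\quad
G^{-1}=\begin{pmatrix}0&0&A/B\\0&1&C/B\\A/B&C/B&\cdot\end{pmatrix},\quad
M_u^{-1}=\frac1P\begin{pmatrix}\cdot&-fh^*&fg\\-f^*h&|f|^2&0\\f^*g&0&0\end{pmatrix},
\end{equation}
where the dotted elements are not needed. Four traces can now be written both in terms of observables and in terms of the parameters. With $i=u,c,t$ and $j=d,s,b$,
\begin{equation}\label{traces}
\begin{aligned}
X&\equiv\sum|V_{ij}|^2\lambda_i\gamma_j&&={\rm Tr}\,M_uG&&=g+\frac{2B}{A}\,{\rm Re}f,\\
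Y&\equiv\sum\frac{|V_{ij}|^2}{\lambda_i\gamma_j}&&={\rm Tr}\,M_u^{-1}G^{-1}&&=\frac1g+\frac{2Ag}{BP}\,{\rm Re}f,\\
Z&\equiv\sum|V_{ij}|^2\lambda_i(\lambda_j-C)&&={\rm Tr}\,M_u(M_d-C)&&=2B\,{\rm Re}\,h-gC,\\
T&\equiv\sum|V_{ij}|^2\frac{\lambda_j}{\lambda_i}&&={\rm Tr}\,M_u^{-1}M_d&&=-\frac{2A}{P}\,{\rm Re}(fh^*).
\end{aligned}
\end{equation}
The first two lines give a cubic equation for $g$,
\begin{equation}\label{cubic}
Y=\frac1g+Kg(X-g),\qquad K=\frac{A^2}{B^2P}.
\end{equation}
If $KX^3<27$, the right side decreases from $+\infty$ to $-\infty$ on $g>0$, and the positive root is unique. The data give $KX^3<1.3$ for either choice of signs. The phases of $f$, $h$ and $fh^*$ are then fixed up to sign by
\begin{equation}\label{cosines}
\cos\phi_f=\frac{\sqrt{Kg}}{2}\,(X-g),\qquad
\cos\phi_h=\frac{Z+gC}{2B|h|},\qquad
\cos\phi_0=-\frac{T\sqrt{Pg}}{2A|h|}.
\end{equation}
The texture therefore requires a positive root for which $|h|^2>0$, the three angles are real, and
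\begin{equation}\label{R10}
\cos\phi_0=\cos(\phi_f\pm\phi_h).
\end{equation}

This condition is also sufficient. If it holds, Eqs.~(\ref{moduli}) and (\ref{cosines}) define a matrix $M_u$ with the correct spectrum and the correct traces (\ref{traces}). The functions $1,\lambda,1/\lambda$ are linearly independent on three distinct eigenvalues, and so are $1,\lambda,\lambda/(\lambda-C)$. Hence $X$, $Z$ and ${\rm Tr}\,M_u$ determine $\sum_i\lambda_i|V_{ij}|^2$ for each $j$, while $Y$, $T$ and ${\rm Tr}\,M_u^{-1}$ determine $\sum_i|V_{ij}|^2/\lambda_i$. Together with $\sum_i|V_{ij}|^2=1$, these fix every $|V_{ij}|$. The moduli fix $V$ up to rephasing and complex conjugation, and conjugation preserves the zeros. This completes the proof of statement (iii).

For $\lambda_u>0>\lambda_c$, the central values give
\begin{gather*}
A=4.24952\times10^{-3},\quad B=0.133521,\quad C=0.982172,\quad K=3.7793\times10^4,\\
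X=0.032234,\quad Y=134.85,\quad Z=0.019692,\quad T=-0.240,\\
g=7.836\times10^{-3},\quad|h|=0.10685,\quad\phi_f=77.9^\circ,\quad\phi_h=16.3^\circ,\quad\phi_0=89.8^\circ .
\end{gather*}
The upper sign in Eq.~(\ref{R10}) is missed by
\begin{equation}\label{Delta}
\Delta=\phi_f+\phi_h-\phi_0=4.4^\circ\pm1.3^\circ,
\end{equation}
and the lower sign by $28^\circ$. For $\lambda_u<0<\lambda_c$ one has $X=0.031565$, $Y=-22.86$, $Z=0.012357$ and $g=0.0526$. This gives $\cos\phi_h=1.11\pm0.02$, which is not admissible.

The symmetric form of Case-10 is $S_{13}$ in the list of \cite{LG}. It has ten parameters, and a solution can be written down directly. Keep $M_d$ real, with $O$ given by Eq.~(\ref{OF}), and set
\[
W=O\,{\rm diag}(1,e^{-i\phi_s},e^{-i\phi_b})\,V^\dagger,\qquad M_u=W\,{\rm diag}(m_ie^{i\chi_i})\,W^T .
\]
This pair reproduces $V$ and the down quark masses for any values of the phases. The zeros $(M_u)_{11}=(M_u)_{12}=0$ mean that $m_ie^{i\chi_i}W_{1i}$ is proportional to $W_{3i}^*$. The $\chi_i$ can be chosen to achieve this if and only if
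\begin{equation}\label{sym}
m_u:m_c:m_t=\left|\frac{W_{3u}}{W_{1u}}\right|:\left|\frac{W_{3c}}{W_{1c}}\right|:\left|\frac{W_{3t}}{W_{1t}}\right| .
\end{equation}
At the central values,
\[
O_{1j}=(0.975740,\,-0.218932,\,0.0005624),\qquad O_{3j}=(-0.029519,\,-0.129016,\,0.991203).
\]
Taking $V$ in the standard parametrization, with $\phi_s=167.3^\circ$ and $\phi_b=100^\circ$, we obtain
\[
|W_{1i}|=(0.9988,\ 0.04838,\ 0.001448),\qquad|W_{3i}|=(0.005012,\ 0.12267,\ 0.9924).
\]
Equation (\ref{sym}) then gives $m_u/m_t=7.32\times10^{-6}$ and $m_c/m_t=3.70\times10^{-3}$. The measured values are $7.28(16)\times10^{-6}$ and $3.68(6)\times10^{-3}$, so all ten observables are reproduced within $0.3\sigma$.

\section{Results and Conclusion}
The exact conditions are compared with the data in Table~\ref{tab:res}. For Cases 1 to 8, the residual $\epsilon$ is the logarithm of the ratio of the left to the right side of the sum rule, for the most favorable signs. For Case-10 it is $\Delta$ in radians. The errors are propagated to first order, treating the ten inputs (\ref{data}) as independent. The table lists the required derivatives; those with respect to $m_t$ and $m_b$ follow from scale invariance in each sector.

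\begin{table}[h]
\begin{ruledtabular}
\begin{tabular}{crcrrrrrrrr}
Case & $\epsilon$ & Deviation & $m_u$ & $m_c$ & $m_d$ & $m_s$ & $s_{12}$ & $s_{23}$ & $s_{13}$ & $\delta$\\
\hline
1 & $0.044(20)$ & $2.2\sigma$ & 0 & 0 & $-0.98$ & 1.00 & 2.11 & 0 & $-0.03$ & 0\\
2 & $0.059(20)$ & $3.0\sigma$ & 0 & 0 & $-1.00$ & 1.00 & 2.11 & 0 & 0 & 0\\
3 & $0.242(49)$ & $4.9\sigma$ & $-1.00$ & 0.32 & 0 & 0 & 0 & $-0.64$ & 2.00 & 0\\
4 & $0.110(29)$ & $3.8\sigma$ & 0 & 0 & 1.00 & $-1.04$ & $-2.12$ & $-0.05$ & 0.05 & $-0.88$\\
5 & $-0.075(14)$ & $5.3\sigma$ & 0 & 0 & $-0.50$ & 0.50 & 1.06 & 0.03 & $-0.03$ & 0.44\\
6 & $-0.100(15)$ & $6.5\sigma$ & 0 & 0.70 & $-0.50$ & 0 & 1.04 & $-0.36$ & $-0.05$ & 0.13\\
7 & $-0.025(16)$ & $1.6\sigma$ & 0 & 0.70 & 0 & $-0.50$ & $-0.03$ & $-0.38$ & $-0.02$ & $-0.30$\\
8 & $-0.021(12)$ & $1.8\sigma$ & 0 & 0.03 & $-0.55$ & 0.55 & 1.20 & $-0.02$ & $-0.05$ & 0.14\\
10 & $0.077(23)$ & $3.3\sigma$ & 0.21 & 0.15 & $-0.96$ & 0.57 & 1.99 & 0.33 & $-0.36$ & 0.57\\
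\end{tabular}
\end{ruledtabular}
\caption{Residuals of the exact conditions for Hermitian matrices. The last eight columns give $\partial\epsilon/\partial\ln m_q$, $\partial\epsilon/\partial\ln s_{ij}$ and $\partial\epsilon/\partial\delta$. Case-9 must satisfy the conditions of both Case-3 and Case-8.}\label{tab:res}
\end{table}

The question of five texture zeros is thus reduced to two patterns. Case-9, Hermitian or symmetric, violates the bound (\ref{bound}) by almost $5\sigma$. The Hermitian Case-10 is disfavored at $3.3\sigma$, which is a tension rather than an exclusion. To first order it would be restored by lowering $\delta$ by about $8^\circ$, or by raising $m_d$ by about $8\%$. The symmetric Case-10 agrees with the data, and it is the only one of the six five zero textures of \cite{LG} that still does.

Of the five textures found viable in \cite{Verma}, texture I is impossible anywhere in the region (\ref{window}). Textures IV, VII and VIII deviate by at least $4.9\sigma$, $3.8\sigma$ and $5.3\sigma$, and texture II by $2.2\sigma$. The exact form of the relations matters here. Textures VII and VIII share the leading order prediction $|V_{td}/V_{ts}|=\sqrt{m_d/m_s}$, but their exact predictions are $0.220$ and $0.224$, against the measured $0.208$.

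The predictive Hermitian textures closest to the data are Cases 7 and 8, neither of which was considered in \cite{Verma}. From the up quark masses and the CKM matrix alone, they predict
\begin{equation}
\text{Case-7:}\quad m_b/m_s=56.0\pm1.6,\qquad\qquad\text{Case-8:}\quad m_s/m_d=20.65\pm0.21 .
\end{equation}
The values from Eq.~(\ref{data}) are $53.3\pm0.8$ and $19.87\pm0.37$. Case-8 appears at leading order in \cite{CKW}. Case-7 lies outside the class studied there, because it has $(M_d)_{22}=0$. It is also the only entry of Table~\ref{tab:cases} in which neither $(1,1)$ element vanishes.

Statements (i) to (iii) and the inequality (\ref{bound}) hold throughout the region (\ref{window}), whereas the quoted significances depend on the errors assigned to the data. The 2022 PDG errors on the light quark masses were several times larger and would weaken them considerably. On the other hand, treating the Yukawa couplings as independent overstates the errors of their ratios. The low energy inputs of \cite{AHS} give $m_s/m_d=19.89\pm0.20$, which would move Cases 1 and 8 to about $3.6\sigma$ and $2.6\sigma$.

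We have not classified four zero textures with ten or more parameters, such as the parallel Fritzsch-like one. The zeros have been imposed at $M_Z$, as in \cite{Verma,LG}. The exact conditions apply at any scale at which the zeros hold, but the completeness proof requires the running parameters at that scale to satisfy Eq.~(\ref{window}).

\end{document}
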